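\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Voros symbols that are not cluster coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For the Schr\"odinger equation, the Borel sums of the Voros symbols are cluster coordinates of the monodromy, and the same has been expected in higher rank. We show that this fails for every simple group of rank at least two on every punctured Riemann surface of negative Euler characteristic, and for polynomial equations of order~$n$ and degree~$m$ whenever $1/n+1/m<1/2$. For almost every equation in an open set, the monodromy leaves every cluster chart infinitely often as $\hbar\rightarrow0$ in any half plane. Outside a countable set of directions, no Voros symbol has a Borel sum that is a rational function of the monodromy, except for those attached to loops around the poles.
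\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Voros symbols and cluster coordinates}

Exact WKB analysis attaches to a linear differential equation with a small parameter~$\hbar$ a collection of formal series called \emph{Voros symbols}. They are indexed by cycles $\gamma$ on the spectral curve and have the form
\begin{align}
\label{eqn:voros}
e^{V_\gamma}=e^{Z_\gamma/\hbar}(c_0+c_1\hbar+c_2\hbar^2+\dots), \qquad c_0\neq0,
\end{align}
where $Z_\gamma$ is a period. The Borel sum in a direction $\theta$, when it exists, is an analytic function having this asymptotic expansion as $\hbar\rightarrow0$ in the half plane
\[
\mathbb{H}_\theta=\{\hbar:|\arg\hbar-\theta|<\pi/2\}.
\]
Here and below, limits in $\mathbb{H}_\theta$ are taken within closed subsectors.

For the Schr\"odinger equation on a Riemann surface, these sums can be computed from the monodromy. Following work of Gaiotto, Moore, and Neitzke~\cite{GMN2} and of Iwaki and Nakanishi~\cite{IwakiNakanishi}, Allegretti proved the following.

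\begin{theorem}[\cite{Allegretti}, Theorem~1.3]
\label{thm:allegretti}
Let $\phi$ be a complete GMN quadratic differential with a signing and a marking, and suppose $e^{-2i\theta}\phi$ is saddle-free. Then a single cluster chart contains the framed monodromy of the associated Schr\"odinger equation for all small $\hbar\in\mathbb{H}_\theta$, and the coordinates in this chart are Borel sums of Voros symbols.
\end{theorem}

For a given $\phi$, the hypothesis excludes only countably many directions. It is a basic problem to decide whether this picture persists in higher rank. The moduli spaces still carry cluster structures~\cite{FG1,GoncharovShen}. Gaiotto, Moore, and Neitzke constructed coordinates on them from spectral networks and conjectured that these belong to the cluster atlas (\cite{GMN3}, Section~10.8). The same coordinates are expected to be the Borel sums of the higher rank Voros symbols~\cite{HollandsNeitzke}. Together, these conjectures predict that Theorem~\ref{thm:allegretti} holds in every rank for a generic equation and a generic direction. Supporting examples can be found in~\cite{GMN4,DumasNeitzke,Wu,ANXZ}.

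In this paper we prove that the prediction is false.

\subsection{Two families of equations}

We treat two families, which are defined precisely in Section~\ref{sec:Periods}.
\begin{enumerate}
\item[(A)] \emph{Fuchsian opers.} Let $G$ be an adjoint simple group of rank $\ell\geq2$ with Coxeter number~$h$. Let $S$ be a compact Riemann surface of genus $g$ with $k\geq1$ punctures, where $2g-2+k>0$. We consider the $G$-opers on $S$ with regular singularities at the punctures. For $G=PGL_n(\mathbb{C})$ these are Fuchsian equations of order $n\geq3$. Their monodromy lies in the moduli space $\mathcal{X}$ of framed $G$-local systems.
\item[(B)] \emph{Polynomial equations.} Let $n$ and $m$ be positive integers with $1/n+1/m<1/2$. We consider the equations
\begin{align}
\label{eqn:polynomial}
\hbar^n\psi^{(n)}-z^m\psi+\sum_{ni+mj<nm}u_{ij}z^i\hbar^j\psi^{(j)}=0.
\end{align}
The subdominant solutions define a point of the space $\mathcal{X}$ of configurations of $n+m$ points in $\mathbb{CP}^{n-1}$.
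\end{enumerate}
The inequality in (B) holds exactly when the cluster structure on the Grassmannian $\mathrm{Gr}(n,n+m)$ has infinite mutation type (see \cite{FST}, Section~12).

In each case the parameters form a space $\mathcal{B}\cong\mathbb{C}^d$ with a weighted scaling $\zeta\cdot u=(\zeta^{w_1}u_1,\dots,\zeta^{w_d}u_d)$. Setting $\hbar=1$ gives a monodromy map $F:\mathcal{B}\dashrightarrow\mathcal{X}$, and the monodromy for general $\hbar$ is $F(\hbar^{-1}\cdot u)$. We write $N=\dim\mathcal{X}$.

We single out a point $u_0=(1,0,\dots,0)$ and put $\Delta=w_1$. In case~(A), it is given by a differential of top degree $\Delta=h$, which may be any differential with simple zeros and poles of order $h-1$ at the punctures. In case~(B), the coordinate $u_1$ is the energy $u_{00}$, and $\Delta=nm/(n+m)$. In both cases our hypotheses say that
\[
\Delta>2.
\]
We work on the open set
\[
\Omega=\{u\in\mathcal{B}:|u_i|<\varepsilon|u_1|^{w_i/\Delta}\text{ for }i\geq2\}.
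\]
Any equation enters $\Omega$ when a sufficiently large multiple of $u_0$ is added to it.

\subsection{The main theorem}

The periods $Z_\gamma(u)$ are indexed by an $N$-dimensional rational vector space $\Gamma$ of cycles. We call $u\in\Omega$ \emph{generic} if $Z_\gamma(u)$ and $Z_{\gamma'}(u)$ are linearly independent over $\mathbb{R}$ whenever $\gamma$ and $\gamma'$ are linearly independent over~$\mathbb{Q}$. Almost every point is generic. The loops around the poles span a subspace $\Gamma_0\subset\Gamma$ of dimension at most $N-2$, and their Voros symbols are elementary. We also put
\[
\Gamma(\theta)=\{\gamma\in\Gamma:Z_\gamma(u)\in e^{i\theta}\mathbb{R}\}.
\]
For generic $u$, this space has dimension at most one, and it vanishes for all but countably many~$\theta$. In particular, $\Gamma_0+\Gamma(\theta)$ is always a proper subspace of $\Gamma$.

\begin{theorem}
\label{thm:main}
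For each of the families (A) and (B), there exists $\varepsilon>0$ such that the following hold for every generic $u\in\Omega$ and every $\theta\in\mathbb{R}$.
\begin{enumerate}
\item If $X_1,\dots,X_N$ are algebraically independent rational functions on $\mathcal{X}$, then one of the functions $X_j(F(\hbar^{-1}\cdot u))$ has a sequence of zeros or poles tending to $0$ in $\mathbb{H}_\theta$. In particular, no cluster chart contains $F(\hbar^{-1}\cdot u)$ for all small $\hbar\in\mathbb{H}_\theta$.
\item If $\gamma\notin\Gamma_0+\Gamma(\theta)$, there is no rational function $X$ on $\mathcal{X}$ such that
\[
X(F(\hbar^{-1}\cdot u))\cdot\exp(-Z_\gamma(u)/\hbar)
\]
has a finite nonzero limit as $\hbar\rightarrow0$ in $\mathbb{H}_\theta$. In particular, $e^{V_\gamma}$ has no Borel sum in the direction $\theta$ that is a rational function of the monodromy.
\end{enumerate}
\end{theorem}

Thus both assertions of Theorem~\ref{thm:allegretti} fail, and they cannot be restored by perturbing the equation, changing the direction, or enlarging the cluster atlas. The theorem applies, for instance, to almost every small perturbation of $\hbar^3\psi'''=(z^7-1)\psi$ within the family~\eqref{eqn:polynomial}.

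\subsection{Zeros, poles, and an asymptotic property}

Outside a countable set of directions, part~1 can be sharpened to a statement about a single function.

\begin{theorem}
\label{thm:zeros}
In the situation of Theorem~\ref{thm:main}, suppose $\Gamma(\theta)=0$. Let $X$ be a nonzero rational function such that $X(F(\hbar^{-1}\cdot u))$ has no sequence of zeros or poles tending to $0$ in~$\mathbb{H}_\theta$. In case~(A), a power of $X$ is a constant multiple of a monomial in the eigenvalues of the monodromy around the punctures. In case~(B) with $n$ and $m$ coprime, $X$ is constant.
\end{theorem}

On smaller sectors, every rational function does have asymptotics of WKB type. This is the form in which Theorem~1.5 of~\cite{Allegretti} survives.

\begin{theorem}
\label{thm:asymptotics}
Let $u\in\Omega$ be generic, and let $X$ be a nonzero rational function on $\mathcal{X}$. There is a closed discrete subset of $\mathbb{R}$ with the following property. For each complementary interval there exists $\gamma\in\Gamma$ such that $X(F(\hbar^{-1}\cdot u))\exp(-Z_\gamma(u)/\hbar)$ tends to a nonzero constant as $\hbar\rightarrow0$ with $\arg\hbar$ in a compact part of the interval.
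\end{theorem}

\subsection{Earlier work and the method of proof}

There were earlier signs that higher rank is different. Galakhov, Longhi, Mainiero, Moore, and Neitzke~\cite{GLMMN} found by physical arguments that BPS rays can be dense in an arc in rank three. One would not expect to reach the directions inside such an arc by finitely many mutations. Hollands and Neitzke~\cite{HollandsNeitzke} studied the $T_3$ equation, whose spectral curve is that of our point $u_0$ for $PGL_3(\mathbb{C})$ on the thrice-punctured sphere. In one special direction they obtained coordinates that are multivalued algebraic functions of the monodromy, and they checked the asymptotics numerically. Kidwai and Tahar~\cite{KidwaiTahar} proved that the spectral networks of this curve are dense in the irrational directions. These last two works concern vanishing residues, a case that Theorem~\ref{thm:allegretti} also excludes. We know of no earlier proof of failure for generic data.

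We neither assume nor prove Borel summability, and we do not decide whether the Borel sums can be algebraic functions of the monodromy. Our results also leave open whether the coordinates defined by a \emph{finite} spectral network are cluster coordinates.

The proof is suggested by Wiman's theorem that a nonconstant entire function of order less than $1/2$ is unbounded on every ray; the monodromy has order $1/\Delta$ as a function of~$u_1$. We use the affine structure on $\Omega$ defined by the functions $\Re Z_\gamma$, which is familiar from~\cite{KontsevichSoibelman}. We show that the zeros and poles of a rational function of the monodromy are governed by two convex piecewise linear functions. Rotation through the angle $2\pi/\Delta$ fixes $u_0$ but acts nontrivially on $\Gamma$. Since this angle is less than $\pi$, there is a straight loop based at each point of $\Omega$ with nontrivial holonomy. Convexity along these loops then obstructs linearity on a half plane.

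Several ingredients are classical. The paths along which we apply the WKB method are the canonical paths of~\cite{Fedoryuk}, a variant of the noncritical paths of~\cite{KNPS}; growth rates for cyclic opers were studied by related means in~\cite{Acosta}. We use fractional power series expansions as in~\cite{McDonald}, and our convex functions are analogues of tropical limits of Ronkin functions~\cite{PassareRullgard}. No analysis at turning points is required.

\subsection{Organization}

In Section~\ref{sec:Periods}, we define the two families and establish the properties of their periods. In Section~\ref{sec:Paths}, we construct $N$ rational functions whose asymptotics near a given ray are known. In Section~\ref{sec:Series}, we expand every other rational function in terms of these and prove Theorem~\ref{thm:asymptotics}. In Section~\ref{sec:Convexity}, we construct the convex functions and prove Theorems~\ref{thm:main} and~\ref{thm:zeros}.

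\section{The equations and their periods}
\label{sec:Periods}

\subsection{The period map}

The weights $w_i$ are positive but need not be integers, so $\zeta$ and $\hbar$ always come with a choice of argument. Put
\[
V=\{v\in\mathcal{B}:v_1=1,\ |v_i|<\varepsilon\text{ for }i\geq2\}, \qquad \widetilde{\Omega}=\mathbb{C}\times V.
\]
The map $(s,v)\mapsto e^s\cdot v$ makes $\widetilde{\Omega}$ the universal cover of $\Omega$. Scaling lifts to translation in~$s$, and the deck group is generated by
\[
\tau(s,v)=(s+2\pi i/\Delta,\ e^{-2\pi i/\Delta}\cdot v).
\]
We call the sets $\mathbb{C}\times\{v\}$ \emph{lines} and $\mathbb{C}\times\{u_0\}$ the \emph{central line}. In the theorems above, a lift of $u$ to $\widetilde{\Omega}$ is understood.

The following proposition will be proved for each family in the next two subsections.

\begin{proposition}
\label{prop:periods}
For small $\varepsilon$, the periods $Z_\gamma$ are holomorphic functions on $\widetilde{\Omega}$, depending linearly on $\gamma$ in an $N$-dimensional rational vector space $\Gamma$, with $Z_\gamma(\zeta\cdot q)=\zeta Z_\gamma(q)$. They have the following properties.
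\begin{enumerate}
\item There is an automorphism $\sigma$ of $\Gamma$ of finite order with $Z_{\sigma\gamma}(\tau q)=Z_\gamma(q)$. Its fixed subspace is $\Gamma_0$, and $\dim\Gamma_0\leq N-2$.
\item Let $x:\widetilde{\Omega}\rightarrow\Hom(\Gamma,\mathbb{R})$ be given by $\langle\gamma,x(q)\rangle=\Re Z_\gamma(q)$. There is a smooth map $y:\widetilde{\Omega}\rightarrow\mathbb{R}^{2d-N}$, vanishing on the central line, such that $(x,y)$ is a local diffeomorphism at each point of that line.
\end{enumerate}
\end{proposition}

By part~2, the real linear map $\zeta\mapsto x(\zeta\cdot u_0)$ is injective. Every point of $\widetilde{\Omega}$ can be moved into $i[0,2\pi/\Delta]\times V$ by a positive real scaling and a power of $\tau$. Hence an open condition that is invariant under these operations and holds on the central line will hold on all of $\widetilde{\Omega}$ after we decrease~$\varepsilon$. In particular, we may assume that $x$ is a submersion and vanishes nowhere.

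It follows that $Z_\gamma/Z_{\gamma'}$ is not a real constant when $\gamma$ and $\gamma'$ are independent. The points that are not generic therefore lie in countably many proper real analytic subsets. If one point of a line is generic then all are, and we call it a \emph{generic line}. At a generic point, $\gamma\mapsto Z_\gamma$ is injective.

\subsection{Fuchsian opers}

Let $\mathfrak{t}$ be a Cartan subalgebra of the Lie algebra of $G$. Fix a principal homomorphism $SL_2(\mathbb{C})\rightarrow G$, and let $e_+$ and $e_-$ be the images of the upper and lower triangular nilpotent generators. We use the following results of Kostant~\cite{Kostant59,Kostant63}. The centralizer of $e_+$ has a basis $e_1,\dots,e_\ell$, where $e_j$ has principal degree $d_j-1$,
\[
2=d_1\leq\dots\leq d_{\ell-1}<d_\ell=h, \qquad \textstyle\sum_j(d_j-1)=\ell h/2, \qquad \dim G=\ell(h+1).
\]
The invariant polynomials have homogeneous generators $\chi_j$ of degree $d_j$ with $\chi_j(e_-+\sum_i c_ie_i)=c_j$. There is a regular element $\xi\in\mathfrak{t}$ with $\chi(\xi)=(0,\dots,0,1)$ and a Coxeter element $w$ with $w\xi=e^{2\pi i/h}\xi$. The element $w$ has no nonzero fixed vector.

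Let $D$ be the divisor of punctures. A point $u\in\mathcal{B}$ consists of sections $\phi_j$ of $\omega_S(D)^{\otimes d_j}$ and elements $\mu_p\in\mathfrak{t}$ for $p\in D$, such that $\chi_j(\mu_p)$ is the leading coefficient of $\phi_j$ at $p$. We give $\phi_j$ weight $d_j$ and $\mu_p$ weight~1. Since $\omega_S(D)$ has positive degree, the leading coefficients can be prescribed freely, and there is an isomorphism compatible with scaling
\[
\mathcal{B}\cong\mathfrak{t}^k\times\bigoplus_jH^0\big(S,\omega_S^{\otimes d_j}((d_j-1)D)\big).
\]

Uniformize $S\setminus D$ by the upper half plane with coordinate $z$, and write $\phi_j=\phi_j(z)dz^{\otimes d_j}$. The oper associated to $u$ is the equation
\begin{align}
\label{eqn:oper}
Y'=A_u(z)Y, \qquad A_u(z)=e_-+\textstyle\sum_j\phi_j(z)e_j
\end{align}
(see~\cite{BeilinsonDrinfeld}). For a deck transformation $z\mapsto z^*=(az+b)/(cz+d)$, let $\Phi(z)\in G$ be the image of
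\[
\begin{pmatrix}(cz+d)^{-1}&c\\0&cz+d\end{pmatrix}.
\]
If $Y(z)$ is a solution, then so is $\Phi(z)Y(z^*)$, and this defines the monodromy. For general $\mu_p$, the monodromy around $p$ is conjugate to $\exp(2\pi i\mu_p)$, and the choice of $\mu_p$ determines a framing. This defines $F$. The function field of $\mathcal{X}$ is generated by traces and by characters of the elements $\exp(2\pi i\mu_p)$, all of which pull back to entire functions on $\mathcal{B}$. We have $N=\ell(h+1)(2g-2+k)$.

Conjugation by the image of $\mathrm{diag}(\zeta^{1/2},\zeta^{-1/2})$ takes the equation for $\zeta\cdot u$ to $Y'=\zeta A_uY$. It replaces the upper right entry $c$ of the above matrix by $c/\zeta$.

As $h\geq3$, the bundle $\omega_S^{\otimes h}((h-1)D)$ has degree at least $2g$, so it has a section $\phi$ with simple zeros, none of which lies in $D$. We take $u_0$ to be the point where $\phi_\ell=\phi$ and all other $\phi_j$ and all $\mu_p$ vanish.

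\begin{proof}[Proof of Proposition~\ref{prop:periods} in case (A)]
Let $\pi:\Sigma\rightarrow S$ be the cyclic cover carrying a 1-form $\lambda_0$ with $\lambda_0^h=\pi^*\phi$. It is totally ramified at a set $P$ of $h(2g-2+k)$ points. The form $\lambda_0$ is holomorphic, with order~$0$ at the points over $D$ and order $h$ at the other points of $P$. Let $\iota$ be the deck transformation with $\iota^*\lambda_0=e^{2\pi i/h}\lambda_0$.

On any compact subset of $\Sigma\setminus P$, for $u$ near $u_0$, there is a unique $\mathfrak{t}$-valued 1-form $\lambda_u$ near $\xi\lambda_0$ with $\chi_j(\lambda_u)=\pi^*\phi_j$. By uniqueness, $\iota^*\lambda_u=w\lambda_u$. The integral of $\lambda_u$ around a point of $P$ is therefore fixed by $w$, and so it vanishes. Let $\mathfrak{t}^*_{\mathbb{Q}}$ be the rational span of the weights, and let $\Gamma'$ be the quotient of $H_1(\Sigma,\mathbb{Q})\otimes\mathfrak{t}^*_{\mathbb{Q}}$ by the relations $\iota_*c\otimes\nu=c\otimes(\nu\circ w)$. We put
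\[
\Gamma=\Gamma'\oplus\Gamma_0, \qquad \Gamma_0=(\mathfrak{t}^*_{\mathbb{Q}})^k, \qquad Z_{c\otimes\nu}=\oint_c\nu(\lambda_u), \qquad Z_{(\nu_p)}=2\pi i\sum_p\nu_p(\mu_p).
\]
These functions are defined on $V$, and we extend them to $\widetilde{\Omega}$ by homogeneity. For $PGL_n(\mathbb{C})$ they are the usual periods of the spectral curve.

Since $w$ has no fixed vector, the complex of coinvariant chains of $\Sigma$ with coefficients in $\mathfrak{t}^*_{\mathbb{Q}}$ has homology only in degree one, and the points of $P$ contribute nothing to it. Its Euler characteristic gives
\[
\dim\Gamma'=\ell\big(2g-2+h(2g-2+k)\big)\geq2,
\]
so $\dim\Gamma=N$. For $v'=e^{-2\pi i/h}\cdot v$ we have $\lambda_{v'}=e^{-2\pi i/h}w\lambda_v$. Hence part~1 holds with $\sigma(c\otimes\nu)=c\otimes(\nu\circ w^{-1})$ on $\Gamma'$ and $\sigma=1$ on $\Gamma_0$.

Let $y$ consist of the functions $\Im Z_\gamma$ for $\gamma$ in a basis of $\Gamma_0$. By Riemann-Roch, $2d=N+\ell k$, so it remains to show that $d(x,y)$ is injective. All points of the central line have the same form, and we work at $u_0$. A tangent vector in the kernel has $\dot{\mu}_p=0$, so $\dot{\phi}_j$ has poles of order at most $d_j-1$. Let $\xi_j$ be the basis of $\mathfrak{t}$ dual to the differentials of the $\chi_j$ at $\xi$. Then
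\[
\dot{\lambda}=\textstyle\sum_j\xi_j\,\lambda_0^{1-d_j}\,\pi^*\dot{\phi}_j.
\]
At both kinds of points of $P$, the $j$th term has order at least $h-d_j\geq0$. Thus each $\nu(\dot{\lambda})$ is a holomorphic 1-form on $\Sigma$ with imaginary periods. It vanishes, and therefore so does every~$\dot{\phi}_j$.
\end{proof}

\subsection{Polynomial equations}
\label{sec:Polynomial}

Here $\mathcal{B}$ is the space of coefficients of
\[
p_u(z,\lambda)=\lambda^n-z^m+\sum_{ni+mj<nm}u_{ij}z^i\lambda^j,
\]
and $u_{ij}$ has weight $w_{ij}=(nm-ni-mj)/(n+m)$. The substitution $z\mapsto\hbar^{n/(n+m)}z$ takes~\eqref{eqn:polynomial} to the equation with coefficients $\hbar^{-1}\cdot u$ and with $\hbar$ replaced by~1. Let $\Sigma$ be the affine curve $\lambda^n=z^m-1$ defined by $u_0$, let $\lambda_0=\lambda\,dz$, and let $P\subset\Sigma$ be the set where $\lambda=0$.

A lift to $\Sigma$ of the far part of a radial ray is called \emph{incoming} if $z\lambda$ is asymptotically negative along it, and \emph{outgoing} if $z\lambda$ is asymptotically positive. There are $n+m$ rays of each kind. We orient the incoming rays inward and the outgoing rays outward, so that $\lambda_0$ is asymptotically positive on their tangent vectors.

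By the classical theory (\cite{Wasow}, Sections~12 and~19), in every sector of opening less than $n\pi/(n+m)$ the equation with $\hbar=1$ has a basis of solutions of the form $\exp(\int\lambda\,dz+O(\log|z|))$, one for each root $\lambda$ of $p_u$. The branch defining an incoming ray gives the unique solution, up to scale, that decays most rapidly along it. These are the \emph{subdominant} solutions, and $F(u)$ is the configuration of the lines they span. We have $N=(n-1)(m-1)$.

Along an outgoing ray, the solutions of less than maximal growth form a hyperplane. This hyperplane is spanned by the subdominant solutions of the $n-1$ nearest incoming rays. Indeed, each of those rays makes an angle at most $(n-2)\pi/(n+m)$ with the outgoing ray. The corresponding solutions therefore keep their asymptotic form near it, where they realize the $n-1$ branches of nonmaximal growth.

\begin{proof}[Proof of Proposition~\ref{prop:periods} in case (B)]
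Put $\Gamma=H_1(\Sigma,\mathbb{Q})$. Cycles on $\Sigma$ persist on the nearby curves $p_v=0$, and we put $Z_\gamma(v)=\oint_\gamma\lambda\,dz$ and extend by homogeneity. The map $(z,\lambda)\mapsto(e^{-2\pi i/m}z,e^{-2\pi i/n}\lambda)$ takes the curve of $v$ to that of $e^{-2\pi i/\Delta}\cdot v$ and multiplies $\lambda\,dz$ by $e^{-2\pi i/\Delta}$. Its action on $\Gamma$ is the required $\sigma$.

The forms $\eta_{ij}=z^i\lambda^{j+1-n}dz$, with $0\leq i\leq m-2$ and $0\leq j\leq n-2$, are a basis of $H^1(\Sigma,\mathbb{C})$. They are eigenvectors of $\sigma$, and the eigenvalue is 1 exactly when
\[
b_{ij}=(i+1)/m+(j+1)/n
\]
equals 1. This happens for $r=\gcd(n,m)-1$ pairs. The fixed subspace of $\sigma$ is thus the span $\Gamma_0$ of the loops around the $r+1$ points at infinity. By symmetry there are $(N-r)/2$ pairs with $b_{ij}<1$. One of them is $(0,0)$, so $r\leq N-2$.

Let $y$ consist of the coordinates $u_{ij}$ with $w_{ij}<1$ and the functions $\Im Z_\gamma$ for $\gamma$ in a basis of~$\Gamma_0$. The latter vanish on the central line by part~1. The condition $w_{ij}\geq1$ is equivalent to $b_{ij}\leq1$, so the remaining coordinates have real dimension $N+r$, and the dimensions in part~2 agree. We have $\partial Z_\gamma/\partial u_{ij}=-\frac{1}{n}\oint_\gamma\eta_{ij}$, and $\eta_{ij}$ has at most simple poles at infinity when $b_{ij}\leq1$. A vector in the kernel of $d(x,y)$ at $u_0$ therefore gives a combination of these forms with zero residues and imaginary periods, which must vanish. The same argument applies at the other points of the central line.
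\end{proof}

In both families, formal diagonalization of the equation gives a series of 1-forms whose leading term is $\hbar^{-1}\lambda_u$ or $\hbar^{-1}\lambda\,dz$. The Voros symbols are the exponentials of its periods. We need only the fact that they have the form~\eqref{eqn:voros}.

\section{Directed paths}
\label{sec:Paths}

\subsection{Directed paths span the homology}

We fix an open interval $J$ of angles. In case~(A), we choose it so that the vectors $\Re(e^{i\beta}\xi)$, $\beta\in J$, lie in a single open Weyl chamber. This is possible because $\xi$ is regular. In case~(B), we take $J=(-\pi/2n,\pi/2n)$.

\begin{definition}
A piecewise smooth path $c$ in $\Sigma\setminus P$ is \emph{directed} if $\arg\lambda_0(c')\in J$ everywhere. In case~(A), it is \emph{complete} if it begins and ends at a fixed base point. In case~(B), it is \emph{complete} if it comes from infinity along an incoming ray and goes to infinity along an outgoing ray.
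\end{definition}

\begin{lemma}
\label{lem:span}
Every loop in $\Sigma\setminus P$ is an integer combination of complete directed paths, modulo boundaries of compact chains.
\end{lemma}

\begin{proof}
We first show that each point $a\in\Sigma\setminus P$ lies on a complete directed path. Choose $\beta\in J$ so that no trajectory of $\lambda_0$ in the direction $\beta$ joins two points of $P$. This excludes countably many values. Only finitely many trajectories meet $P$, so a short directed segment joins $a$ to a trajectory that avoids $P$, and the same is true in the backward direction.

In case~(A), such a trajectory is dense in both directions (\cite{MasurTabachnikov}, Section~1). It therefore meets the open set of points from which the base point is reached by a short directed segment, and likewise backward.

In case~(B), there are no closed or recurrent trajectories, since the domains they fill are bounded by saddle connections (\cite{Strebel}, Sections~9--11). Our trajectory thus tends to infinity. There the flat coordinate $\int\lambda_0$ is asymptotic to $\frac{n}{n+m}z\lambda$, and its argument tends to $\beta$ along the trajectory. In the same sector of the flat coordinate there is an outgoing ray, whose argument and tangent direction tend to~0. From a distant point of the trajectory, a straight segment with direction in $J$ reaches this ray. The backward direction is similar.

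Let $\mathcal{S}$ be the group generated by complete directed paths and boundaries. For each $a$, let $c_a$ be the initial part, ending at $a$, of a complete directed path. Any two such initial parts differ by an element of $\mathcal{S}$, since they can be completed in the same way. Each point has a neighborhood whose points can all be joined to a common point $e$ by directed segments inside a small disk. For $a$ and $b$ in this neighborhood, $c_a+[a,b]-c_b$ is homologous to
\[
(c_a+[a,e])-(c_b+[b,e])\in\mathcal{S}.
\]
We subdivide the given loop into such segments $[a,b]$ and add.
\end{proof}

\subsection{Asymptotics along a directed path}

We use the following standard form of the WKB approximation.

\begin{lemma}
\label{lem:wkb}
Let $M=Q\Lambda Q^{-1}$ on $[0,1]$, where $Q$ is continuous and piecewise $C^1$, and $\Lambda$ is diagonal and piecewise continuous. Suppose $\Re(\Lambda_1-\Lambda_j)\geq a>0$ for $j\neq1$. Let $U_R$ be the transport from $0$ to $1$ for $Y'=RMY$, and let $\Pi$ be the projection to the first coordinate. Then, as $R\rightarrow+\infty$,
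\[
e^{-R\int\Lambda_1}U_R\rightarrow e^{\int E_{11}}Q(1)\Pi Q(0)^{-1}, \qquad E=-Q^{-1}Q'.
\]
The convergence is uniform in families with fixed $a$ and bounded $Q^{\pm1}$ and $Q'$.
\end{lemma}

\begin{proof}
The function $W=e^{-R\int\Lambda_1}Q^{-1}Y$ satisfies $W'=(R(\Lambda-\Lambda_1)+E)W$. Expand its transport in iterated integrals of $E$. The transport of the diagonal part over a time $t>0$ has norm at most~1 and differs from $\Pi$ by at most $e^{-aRt}$. The $j$th term is bounded by $(\sup\|E\|)^j/j!$, so we may pass to the limit term by term.
\end{proof}

\begin{proposition}
\label{prop:coordinates}
If $\varepsilon$ is small, then for each point of $\widetilde{\Omega}$ there are a neighborhood $O$, a basis $\gamma_1,\dots,\gamma_N$ of $\Gamma$, and rational functions $T_1,\dots,T_N$ on $\mathcal{X}$ with the following property. For large real $R$, the functions
\[
q\mapsto T_i(F(R\cdot q))\,e^{-RZ_{\gamma_i}(q)}
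\]
are holomorphic on $O$, and they converge uniformly to nowhere vanishing limits as $R\rightarrow\infty$.
\end{proposition}

\begin{proof}
The assertion is open and invariant under real scaling and $\tau$. It suffices to prove it on the central line, and again we may work at $u_0$.

\emph{Case (A).} Let $c$ be a complete directed path, and let $\nu$ be a fundamental weight for the Weyl chamber determined by $J$. Consider~\eqref{eqn:oper} in the irreducible representation with extreme weight $\nu$. For $q$ near $u_0$, the eigenvalue $\nu(\lambda_q(c'))$ is simple and has strictly the largest real part along $c$. Lift $\pi\circ c$ to a path from $z$ to $z^*$ in the upper half plane. The monodromy of $R\cdot q$ is conjugate to $\Phi_RU_R$, where $U_R$ is the transport for $Y'=RA_qY$ and $\Phi_R$ tends to the diagonal part $\Phi_\infty$ of $\Phi(z)$.

The element $\Phi_\infty$ conjugates $A_q(z^*)dz^*$ to $A_q(z)dz$. As $c$ is closed in $\Sigma$, it takes the dominant eigenline at the end of the path to the dominant eigenline at the beginning. By Lemma~\ref{lem:wkb}, the function $\mathrm{tr}(\Phi_RU_R)e^{-RZ_{c\otimes\nu}(q)}$ converges uniformly to a nonzero limit. A power of this trace is a function on $\mathcal{X}$. The classes $c\otimes\nu$ span $\Gamma'$ by Lemma~\ref{lem:span}. For $\Gamma_0$ we use the characters of the elements $\exp(2\pi i\mu_p)$.

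\emph{Case (B).} With $\hbar=1/R$, write~\eqref{eqn:polynomial} as $Y'=RA_qY$, where $A_q$ is the companion matrix of~$p_q$. On the part $|z|\geq L$ of an incoming ray, pass to the Vandermonde basis of eigenvectors, listing first the branch that defines the ray. The system becomes $W'=(R\Lambda+E)W$, where for large $L$, uniformly in $q$ near $u_0$,
\[
\Re(\Lambda_1-\Lambda_j)\geq a|z|^{m/n}\quad(j\neq1), \qquad \|E\|\leq C/|z|.
\]
Hence, for a suitable constant $C'$ and large $R$, the cone $\|(W_2,\dots,W_n)\|\leq C'|W_1|/R$ is preserved as we move inward. Start solutions at $(1,0,\dots,0)$ from points tending to infinity, normalize them, and pass to a limit. We obtain a solution lying in the cone along the whole ray. Its size is $\exp(R\Re\int\lambda\,dz+O(\log|z|))$, so it is subdominant. Thus we can normalize the subdominant solution $\psi$ so that at $|z|=L$ it tends uniformly to the first eigenvector as $R\rightarrow\infty$. (With $R=1$ and $L$ large, this argument and Montel's theorem show that the subdominant lines depend holomorphically on $u\in\mathcal{B}$.)

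Apply the same argument to the adjoint system on an outgoing ray. It gives a covector $\psi^*$ that annihilates the solutions of nonmaximal growth and tends to the first dual eigenvector at $|z|=L$.

Given an integral class $\gamma$, use Lemma~\ref{lem:span} to write $\gamma=\sum_jk_jc_j$ with $c_j$ complete and directed. Choose $L$ so large that each $c_j$ follows its two rays where $|z|\geq L$. Let $\psi_j$ and $\psi_j^*$ be attached to these rays, and put
\[
T=\textstyle\prod_j\langle\psi_j^*,\psi_j\rangle^{k_j}.
\]
The branch $\lambda$ is dominant along $c_j$ by our choice of $J$. By Lemma~\ref{lem:wkb}, the pairing $\langle\psi_j^*,\psi_j\rangle$ is asymptotic to a nonzero multiple of $\exp(R\int\lambda\,dz)$, the integral being taken over the truncated path. Since $\gamma$ is compact, the coefficients $k_j$ of the paths using any given ray sum to zero. It follows that $Te^{-RZ_\gamma(q)}$ converges uniformly to a nonzero limit, and that $T$ is independent of all normalizations. By Section~\ref{sec:Polynomial}, each $\psi_j^*$ is proportional to the Wronskian with $n-1$ subdominant solutions. Therefore $T$ is a rational function on $\mathcal{X}$.
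\end{proof}

We call an element of $\Hom(\Gamma,\mathbb{R})$ \emph{irrational} if it is injective. When $x(q)$ is irrational, distinct monomials in the $T_i(F(R\cdot q))$ have distinct growth rates. The functions $T_i\circ F$ are therefore algebraically independent, and $F$ has Zariski dense image. In case~(B), this last step uses the fact that spanning configurations with infinite stabilizer have fewer than $N$ moduli. Such a configuration splits into $b\geq2$ independent blocks, and so it has at most $(n-b)(m-1)$ moduli.

We may thus regard $K=\mathbb{C}(\mathcal{X})$ as a field of $\tau$-invariant meromorphic functions on $\widetilde{\Omega}$, of transcendence degree $N$. From now on we omit $F$ from the notation. The rest of the paper uses only this fact and Propositions~\ref{prop:periods} and~\ref{prop:coordinates}.

\section{Series expansions}
\label{sec:Series}

\subsection{Algebraic functions and their growth}

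Fix $p\in\widetilde{\Omega}$, and take $O$, $\gamma_i$, and $T_i$ as in Proposition~\ref{prop:coordinates}. After shrinking $O$, we may identify it with the product of a ball and a convex open set $W\subset\Hom(\Gamma,\mathbb{R})$, in such a way that $x$ is the projection to $W$. For large $R_0$, choose continuous logarithms of the $T_i(R\cdot q)$ on $(R_0,\infty)\times O$. For $\gamma=\sum_ib_i\gamma_i\in\Gamma$, put
\[
t^\gamma(R,q)=\exp\big(\textstyle\sum_ib_i\log T_i(R\cdot q)\big).
\]
Then $t^\gamma e^{-RZ_\gamma(q)}$ converges uniformly to a nonzero limit. If $\log|t|$ denotes the functional $\gamma\mapsto\log|t^\gamma|$, we have
\begin{align}
\label{eqn:logt}
\log|t|=Rx(q)+O(1).
\end{align}

We will use two elementary facts.
\begin{enumerate}
\item[(D)] Suppose $\sum c_\gamma t^\gamma$ converges absolutely when $\log|t|$ lies in a translate of an open convex cone containing $x(q)$. If $\langle\gamma,x(q)\rangle$ has a unique maximum on the support, then the sum is asymptotic to the corresponding term as $R\rightarrow\infty$. This follows from~\eqref{eqn:logt} and dominated convergence.
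\item[(S)] If subharmonic functions are locally uniformly bounded above and converge almost everywhere to a finite limit, then they converge in $L^1_{\mathrm{loc}}$. This follows from the compactness theorem for subharmonic functions (\cite{Hormander}, Theorem~3.2.12).
\end{enumerate}

Let $\mathcal{R}$ be the ring of real analytic functions on $(R_0,\infty)\times O$ that are holomorphic in $q$ and algebraic over $\mathbb{C}[T_1,\dots,T_N]$. It is a domain containing every $t^\gamma$.

\begin{lemma}
\label{lem:chambers}
Let $g\in\mathcal{R}$ be nonzero. There are finitely many rational hyperplanes, dividing $\Hom(\Gamma,\mathbb{R})$ into open cones called chambers, with the following properties.
\begin{enumerate}
\item For each chamber $C$ meeting $W$ there is a series $g_C=\sum c_\gamma t^\gamma$, with exponents in a lattice, that converges absolutely for $\log|t|$ in a translate of $C$. On each compact subset of $O\cap x^{-1}(C)$ it equals $g$ for large $R$. For $x\in C$, we have $\langle\gamma,x\rangle\rightarrow-\infty$ as $\gamma$ tends to infinity in its support.
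\item There is a function $I_g$ on $W$, equal to the maximum of finitely many forms $\langle\gamma,\cdot\rangle$, such that $R^{-1}\log|g(R,q)|\rightarrow I_g(x(q))$ whenever $x(q)$ lies in a chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sum_{j=0}^ra_j(T)g^j=0$ be the minimal equation of $g$, with polynomial coefficients. Choose the hyperplanes so that $a_0$, $a_r$, and the discriminant each have a single dominant monomial on each chamber $C$. On a suitable translate $C'$ of $C$, each of these monomials is more than twice as large as the sum of the others.

Consider the tube of values of $(\log T_i)$ lying over $C'$. It is simply connected, so the roots of the equation are $r$ distinct holomorphic functions on it. The roots and their reciprocals are bounded by $M\exp(M\|\log|t|\|)$ for some $M$. Translation by $2\pi i\mathbb{Z}^N$ permutes the roots, so each has a convergent Laurent expansion in the $T_i^{1/r!}$. By Cauchy's estimates, its exponents satisfy $\langle\gamma,x\rangle\leq M\|x\|$ for all $x\in C$. Since $C$ is open, this implies $\langle\gamma,x\rangle\rightarrow-\infty$ along the support. The set $O\cap x^{-1}(C)$ is connected, and by~\eqref{eqn:logt} each of its compact subsets maps into the tube for large $R$. Hence $g$ is given there by one of the roots. This proves part~1.

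Let $I_g(x)$ be the maximum of $\langle\gamma,x\rangle$ over the support of $g_C$. It is convex on $C$. Applying (D) at irrational points to the root and its reciprocal, we see that $-I_g$ is also convex. So $I_g$ is given on $C$ by a single exponent, which strictly dominates the others. By (D), $R^{-1}\log|g|$ converges to $I_g\circ x$ over the chambers.

The functions $a_r(T)$ and $a_r(T)g$ are bounded by $e^{MR}$ for some $M$, since the second is integral over $\mathbb{C}[T]$. Applying (S) to each, we find that $R^{-1}\log|g|$ converges to $I_g\circ x$ in $L^1_{\mathrm{loc}}(O)$. The Laplacian of $I_g\circ x$ is therefore a positive measure. A wall between two chambers pulls back to a smooth hypersurface, and $I_g\circ x$ is harmonic on either side. A jump in its value would contribute a double layer to the Laplacian, so there is none, and positivity says that the normal derivative jumps upward. Thus $I_g$ is convex along every segment in $W$ that crosses the walls one at a time. It follows that $I_g$ is the maximum of its linear pieces.
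\end{proof}

\subsection{Local presentations}

We now use convexity to show that the expansions converge across the walls. Since $x(p)\neq0$, we can choose linearly independent rational points $x_1,\dots,x_N\in W$ whose cone contains $x(p)$ in its interior. Let $O_1$ be a connected neighborhood of $p$, relatively compact in $O$, whose closure maps into this interior. For a positive integer $M$, define a basis $\alpha_1,\dots,\alpha_N$ of $\Gamma$ by $\langle\alpha_i,x_j\rangle=-\delta_{ij}/M$, and put $t_i=t^{\alpha_i}$. Then $t=(t_1,\dots,t_N)$ tends to zero uniformly on $O_1$ as $R\rightarrow\infty$. Recall that the ring $\mathbb{C}\{t\}$ of convergent power series is a unique factorization domain.

\begin{proposition}
\label{prop:presentation}
For each $f\in K^*$ there are an integer $M$ and coprime elements $f_+,f_-\in\mathbb{C}\{t\}$ such that
\[
f(R\cdot q)=\frac{f_+(t(R,q))}{f_-(t(R,q))}
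\]
on $O_1$ for large $R$. The product $f_+f_-$ divides a nonzero polynomial in $t$.
\end{proposition}

\begin{proof}
Let $\sum_{j=0}^ra_j(T)f^j=0$ be the minimal equation of $f$. The function $g=a_r(T)f$ is meromorphic and integral over $\mathbb{C}[T]$, so it is holomorphic wherever the $T_i$ are. It therefore defines an element of $\mathcal{R}$.

Choose $q_0\in O_1$ with $x(q_0)$ irrational, and let $C$ be the chamber containing $x(q_0)$. List the nonzero terms of $g_C$ as $c_1t^{\beta_1},c_2t^{\beta_2},\dots$, in decreasing order of $\langle\beta_j,x(q_0)\rangle$. We claim that
\begin{align}
\label{eqn:support}
\langle\beta_j,x\rangle\leq I_g(x)\quad\text{for all $j$ and all $x\in W$}.
\end{align}
Indeed, let $g_j=g-\sum_{i<j}c_it^{\beta_i}\in\mathcal{R}$. By (D), this function is asymptotic at $q_0$ to $c_jt^{\beta_j}$. As $x(q_0)$ is irrational, $\beta_j$ must be one of the forms whose maximum is $I_{g_j}$. Hence $\langle\beta_j,\cdot\rangle\leq I_{g_j}$ on all of $W$. Since $g_{j+1}=g_j-c_jt^{\beta_j}$, this gives $I_{g_{j+1}}\leq I_{g_j}$ whenever $g_{j+1}\neq0$. The claim follows by induction.

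Choose $M$ so that the $\gamma_i$ and $\beta_j$ lie in the lattice generated by the $\alpha_i$. Evaluating~\eqref{eqn:support} at $x_i$ shows that the exponents of $t_i$ in $g_C$ are bounded below. The series converges absolutely at some point with all $t_i\neq0$, so it is a monomial times an element of $\mathbb{C}\{t\}$. For large $R$, its sum is therefore holomorphic on all of $O_1$. It agrees with $g$ near $q_0$, and hence on $O_1$.

Now write $g_C/a_r(T)=f_+/f_-$ in lowest terms. By (D), a nonzero element of $\mathbb{C}\{t\}$ does not vanish at $t(R,q_0)$ for large $R$. So $f_+/f_-$ satisfies the minimal equation of $f$. Multiply this equation by a monomial so that the $a_j$ are polynomials in $t$. Coprimality then shows that $f_+$ divides $a_0$ and $f_-$ divides $a_r$.
\end{proof}

We call $f_+/f_-$ a \emph{local presentation} of $f$. The next lemma shows that it stays in lowest terms on generic lines. The argument goes back to Bergman~\cite{Bergman}.

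\begin{lemma}
\label{lem:common}
On a compact subset of a generic line in $O_1$, the functions $f_\pm(t(R,q))$ have no common zero when $R$ is large.
\end{lemma}

\begin{proof}
Let $H$ be a reduced algebraic hypersurface containing the zeros of $f_+f_-$ near the origin. Coprime germs remain coprime at nearby points, whereas $H$ is locally irreducible at its smooth points. So the common zeros of $f_+$ and $f_-$ near the origin lie in the singular locus $H'$ of $H$, which has dimension at most $N-2$.

Suppose $t(R_j,q_j)\in H'$, where $R_j\rightarrow\infty$ and $q_j$ tends to a generic point $q$. By genericity, the kernel of $x(q)$ has dimension at most one. Hence $x(q)$ is injective on the span of some $N-1$ of the $\alpha_i$. A nonzero polynomial in the corresponding $t_i$ vanishes on $H'$. By~\eqref{eqn:logt}, one of its monomials dominates all the others along our sequence, which is a contradiction.
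\end{proof}

For nonzero $g\in\mathbb{C}\{t\}$, we define a function on $O_1$ by
\[
I[g](q)=\max\{\Re Z_\gamma(q):t^\gamma\text{ occurs in }g\}.
\]
The functions $\Re Z_{\alpha_i}$ are bounded above on $O_1$ by a negative constant, so only finitely many exponents can attain the maximum. Near a point where just one does, $g(t(R,q))$ is uniformly asymptotic to the corresponding term. On a disk in a generic line, this is the case off finitely many rays $\arg\zeta=\text{constant}$. By (S), it follows that
\begin{align}
\label{eqn:L1}
R^{-1}\log|g(t(R,q))|\rightarrow I[g]\quad\text{in $L^1_{\mathrm{loc}}$ on each generic line}.
\end{align}
We also see that every $f\in K^*$ restricts to a nonzero meromorphic function on each generic line.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Cover the curve $\{e^{-i\theta}\cdot u:\theta\in\mathbb{R}\}$ by a locally finite family of local presentations of $X$. Outside a closed discrete set of $\theta$, the numerator and denominator each have a single dominant term. Near such a point, $X(R\cdot q)e^{-RZ_\gamma(q)}$ converges uniformly to a nowhere vanishing holomorphic function for some $\gamma$. The limit is invariant under real scaling, so it is locally constant along the line. Since $\gamma\mapsto Z_\gamma(u)$ is injective, $\gamma$ is uniquely determined and is locally constant in $\theta$.
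\end{proof}

\section{Convexity and the failure of cluster coordinates}
\label{sec:Convexity}

\subsection{Convex functions attached to zeros and poles}

\begin{definition}
A function on an open subset of $\widetilde{\Omega}$ is \emph{tropical} if it is locally the maximum of finitely many functions $\Re Z_\gamma$ with $\gamma\in\Gamma$.
\end{definition}

For $f\in K^*$, the function $I[f]=I[f_+]-I[f_-]$ equals $\lim R^{-1}\log|f(R\cdot q)|$ wherever $x(q)$ is irrational. It is therefore independent of the local presentation, and it defines a continuous $\tau$-invariant function on $\widetilde{\Omega}$. We need to separate it globally into the contributions of zeros and poles.

\begin{lemma}
\label{lem:potentials}
For each $f\in K^*$ there are tropical functions $I^+$ and $I^-$ on $\widetilde{\Omega}$ such that:
\begin{enumerate}
\item $I[f]=I^+-I^-$.
\item For every local presentation, $I^\pm-I[f_\pm]$ is locally of the form $\Re Z_\gamma$.
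\item There exists $\kappa\in\Gamma$ such that $I^\pm\circ\tau=I^\pm+\Re Z_\kappa$ for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_+/f_-$ and $f_+'/f_-'$ be local presentations with overlapping domains. Take a closed disk in a generic line inside the overlap. By Lemma~\ref{lem:common}, for large $R$, the zero divisors of both denominators on this disk equal the polar divisor of $q\mapsto f(R\cdot q)$. It follows from~\eqref{eqn:L1} that $I[f_-]-I[f_-']$ is harmonic on generic lines.

This difference is continuous, and locally it is of the form $\Re Z_\gamma$ over each chamber of a finite rational hyperplane arrangement. Suppose $\gamma$ changes by $\delta\neq0$ across a wall. The wall lies in the real hypersurface $\Re Z_\delta=0$, so it contains a point where $Z_\delta\neq0$. The nearby lines cross the wall transversely, and some of them are generic. On these the difference is not harmonic, which is a contradiction. Hence $I[f_-]-I[f_-']$ is locally of the form $\Re Z_\gamma$.

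These differences form a locally constant $\Gamma$-valued cocycle. Since $\widetilde{\Omega}$ is contractible, we obtain a function $I^-$ satisfying part~2, unique up to adding some $\Re Z_\gamma$. We put $I^+=I^-+I[f]$. The map $\tau$ carries local presentations to local presentations, so $I^-\circ\tau$ also satisfies part~2. This gives part~3 for $I^-$, and it follows for $I^+$ because $I[f]$ is invariant.
\end{proof}

\subsection{Straight loops}

The following lemma is the essential use of the inequality $\Delta>2$. Write $\widetilde{\Omega}'\subset\widetilde{\Omega}$ for the subset defined by a smaller constant $\varepsilon'$.

\begin{lemma}
\label{lem:chord}
There exists $\varepsilon'>0$ with the following property. Let $I$ be any tropical function on $\widetilde{\Omega}$, and let $q\in\widetilde{\Omega}'$. If $I=\Re Z_\gamma$ near $\tau q$ or near $\tau^{-1}q$, then $I(q)\geq\Re Z_\gamma(q)$.
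\end{lemma}

\begin{proof}
For $a\in[0,2\pi/\Delta]$, consider the straight segment from $e^{ia}$ to $e^{i(a+2\pi/\Delta)}$ in the $\zeta$-plane. Since $2\pi/\Delta<\pi$, it avoids the origin, and the argument increases by exactly $2\pi/\Delta$ along it. It therefore lifts to a path in the central line from $q_a=(ia,u_0)$ to $\tau q_a$.

By Proposition~\ref{prop:periods}, the map $(x,y)$ sends this path injectively onto a straight segment and is a local diffeomorphism along it. So it maps a neighborhood $U_a$ of the path diffeomorphically onto a convex open set. The set $U_a$ contains both $q$ and $\tau q$ for all $q$ near $q_a$. By compactness, we can choose $\varepsilon'$ so that every $q=(ia,v)\in\widetilde{\Omega}'$ with $a\in[0,2\pi/\Delta]$ lies, together with $\tau q$, in one of these sets.

In the coordinates $(x,y)$, a tropical function is locally convex on $U_a$, and hence convex. It is thus bounded below on $U_a$ by any linear function with which it agrees on an open subset. This proves the inequality in both directions for these pairs $q$, $\tau q$. The general case follows because tropical functions are homogeneous under real scaling and remain tropical after composition with $\tau$.
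\end{proof}

\subsection{The main theorem}

We now prove the remaining theorems with $\varepsilon'$ in place of $\varepsilon$. Let $u\in\widetilde{\Omega}'$ be generic. Replacing $u$ by $e^{-i\theta}\cdot u$, we may assume $\theta=0$. We put $\zeta=1/\hbar$ and
\[
\mathcal{H}=\{\zeta\cdot u:|\arg\zeta|<\pi/2\}, \qquad \Gamma(0)=\{\gamma\in\Gamma:Z_\gamma(u)\in\mathbb{R}\}.
\]

\begin{definition}
An element $f\in K$ is \emph{regular on $\mathcal{H}$} if, in each closed subsector of $|\arg\zeta|<\pi/2$, the function $f(\zeta\cdot u)$ has no poles for large $|\zeta|$. It is \emph{invertible on $\mathcal{H}$} if both $f$ and $1/f$ are regular.
\end{definition}

\begin{lemma}
\label{lem:linear}
If $f\in K^*$ is regular on $\mathcal{H}$, then $I^-=\Re Z_\gamma$ on a neighborhood of $\mathcal{H}$ for a single $\gamma\in\Gamma$. If $1/f$ is regular, the same holds for $I^+$.
\end{lemma}

\begin{proof}
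Take a local presentation at $q\in\mathcal{H}$ and a small disk in $\mathcal{H}$ about $q$. By Lemma~\ref{lem:common}, the denominator has no zero on the disk for large $R$. By~\eqref{eqn:L1}, $I[f_-]$ is harmonic there. If the exponent $\gamma$ attains the maximum at $q$, then $I[f_-]-\Re Z_\gamma$ is a nonnegative harmonic function on the disk that vanishes at $q$, so it vanishes identically. This determines $Z_\gamma(u)$ and hence $\gamma$. Thus the maximum is attained only once, and $I[f_-]=\Re Z_\gamma$ on a neighborhood of $q$ in $\widetilde{\Omega}$. The statement follows from part~2 of Lemma~\ref{lem:potentials} and the connectedness of~$\mathcal{H}$. The proof for $I^+$ is the same.
\end{proof}

If $f$ is invertible on $\mathcal{H}$, we therefore have $I[f]=\Re Z_\gamma$ on $\mathcal{H}$ for a unique $\gamma$. We call it the \emph{exponent} of $f$.

\begin{proposition}
\label{prop:obstruction}
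The exponent of any function invertible on $\mathcal{H}$ lies in $\Gamma_0+\Gamma(0)$.
\end{proposition}

\begin{proof}
Write $I^\pm=\Re Z_{\gamma_\pm}$ near $\mathcal{H}$. By Lemma~\ref{lem:potentials} and the identity $Z_{\sigma\gamma}\circ\tau=Z_\gamma$, we have
\[
I^\pm=\Re Z_{\sigma(\gamma_\pm+\kappa)}\ \text{ near }\tau\mathcal{H}, \qquad
I^\pm=\Re Z_{\sigma^{-1}\gamma_\pm-\kappa}\ \text{ near }\tau^{-1}\mathcal{H}.
\]
Put $\delta_\pm=\gamma_\pm-\sigma(\gamma_\pm+\kappa)$, so that $\gamma_\pm-(\sigma^{-1}\gamma_\pm-\kappa)=-\sigma^{-1}\delta_\pm$. Lemma~\ref{lem:chord} gives
\[
\Re\big(\zeta Z_{\delta_\pm}(u)\big)\geq0\geq\Re\big(\zeta Z_{\sigma^{-1}\delta_\pm}(u)\big)\quad\text{whenever }\Re\zeta>0.
\]
Hence $Z_{\delta_\pm}(u)$ is real and nonnegative, and $Z_{\sigma^{-1}\delta_\pm}(u)$ is real and nonpositive. Both classes lie in $\Gamma(0)$, which has dimension at most one. If $\delta_\pm\neq0$, it is therefore an eigenvector of $\sigma$ with negative eigenvalue. As $\sigma$ has finite order, we have $\sigma\delta_\pm=-\delta_\pm$ in every case.

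The exponent is $\gamma=\gamma_+-\gamma_-$. With $\delta=\delta_+-\delta_-\in\Gamma(0)$, we obtain
\[
(1-\sigma)\gamma=\delta=(1-\sigma)(\delta/2).
\]
Thus $\gamma-\delta/2$ lies in the fixed subspace $\Gamma_0$.
\end{proof}

Fix $q\in\mathcal{H}$ with $x(q)$ irrational; this excludes countably many rays. By Proposition~\ref{prop:presentation}, for each $f\in K^*$ there is a unique $v(f)\in\Gamma$ such that $f(R\cdot q)e^{-RZ_{v(f)}(q)}$ has a finite nonzero limit as $R\rightarrow\infty$. Moreover, $I[f]=\Re Z_{v(f)}$ near $q$. The map $v:K^*\rightarrow\Gamma$ is a homomorphism, and its image spans $\Gamma$ by Proposition~\ref{prop:coordinates}. A nonempty sum of elements with distinct values of $v$ cannot vanish.

\begin{lemma}
\label{lem:polynomials}
Let $f_1,\dots,f_r$ be invertible on $\mathcal{H}$ with exponents in $\Gamma(0)$. Then $v(g)\in\Gamma(0)$ for every nonzero $g\in\mathbb{C}[f_1,\dots,f_r]$.
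\end{lemma}

\begin{proof}
Each $I[f_i](\zeta\cdot u)$ is a real multiple of $\Re\zeta$, so $I[g](\zeta\cdot u)\leq C\Re\zeta$ for some $C$. Since $g$ is regular on $\mathcal{H}$, Lemmas~\ref{lem:potentials} and~\ref{lem:linear} show that $I[g](\zeta\cdot u)$ is a convex function of $\zeta$ on the right half plane. It is bounded above on each vertical line, and so it is constant there. As it equals $\Re(\zeta Z_{v(g)}(u))$ on an open set, $Z_{v(g)}(u)$ is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A function $X$ with the asymptotics in part~2 is invertible on $\mathcal{H}$ with exponent $\gamma$. So part~2 follows from Proposition~\ref{prop:obstruction}.

For part~1, suppose that $X_1,\dots,X_N$ are algebraically independent and all invertible on~$\mathcal{H}$. Their exponents lie in $\Gamma_0+\Gamma(0)$, and $\dim\Gamma_0\leq N-2$. Hence there are two multiplicatively independent Laurent monomials $f_1$, $f_2$ in the $X_j$ with exponents in $\Gamma(0)$. They are algebraically independent. Since $\dim\Gamma(0)\leq1$, we can choose $g_1,\dots,g_{N-1}\in K^*$ whose values under $v$ are linearly independent modulo $\Gamma(0)$.

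By Lemma~\ref{lem:polynomials}, the nonzero terms of any polynomial in the $g_i$ with coefficients in $\mathbb{C}[f_1,f_2]$ have distinct values under $v$. Therefore $f_1,f_2,g_1,\dots,g_{N-1}$ are algebraically independent. This is impossible, since $K$ has transcendence degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Here $\Gamma(0)=0$. We first show that a function $f$ invertible on $\mathcal{H}$ with exponent zero is constant. We have $f(R\cdot q)\rightarrow c$ for some $c\neq0$. If $f-c$ were nonzero, Lemma~\ref{lem:polynomials} would give $v(f-c)=0$, although $f(R\cdot q)-c$ tends to zero. Hence $f=c$.

By Proposition~\ref{prop:obstruction}, the exponent $\gamma$ of $X$ lies in $\Gamma_0$. In case~(B) with $n$ and $m$ coprime, we have $\Gamma_0=0$, so $X$ is constant. In case~(A), there is an integer $r\geq1$ such that $e^{Z_{r\gamma}}$ is a monomial in the eigenvalues of the monodromy around the punctures. Then $X^re^{-Z_{r\gamma}}$ is invertible on $\mathcal{H}$ with exponent zero, and so it is constant.
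\end{proof}

\end{document}
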